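# The chaotic cloud of the elastic pendulum is bounded: limiting fractions of oscillatory, rotational, and chaotic motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical surveys of the planar elastic pendulum find a cloud of chaotic motion in the plane of the squared frequency ratio $\mu$ and the reduced energy $R$. We prove that this cloud is bounded. The chaotic fraction tends to zero as $R\to-1$, as $R\to\infty$, and as $\mu\to\infty$, in each case uniformly in the other parameter and with no resonance excluded. It also tends to zero as $\mu\to1$ with $R\le0$. In all these limits we determine the oscillatory and rotational fractions. For a stiff spring, the onset of rotation follows an explicit law involving an elliptic integral. Along lines $R\sim a\mu$ with $0<a<1/2$, which include the ridge $R=0.34\mu-0.38$ reported by Tarigo et al., the chaotic fraction is $o(\mu^{-1/2})$, while the oscillatory fraction is asymptotic to $4(1-2a)^{3/4}/(\pi\sqrt{2a\mu})$. Far along this ridge, chaos is therefore the rarest of the three kinds of motion.

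## 1 Introduction

An energy surface of a Hamiltonian system usually carries both quasi-periodic and chaotic orbits, in proportions that depend on the parameters. Simulations measure these proportions in a finite window of parameters. Kolmogorov–Arnold–Moser (KAM) theory controls them near a nondegenerate integrable system. To obtain statements about a whole parameter plane, one must treat all its integrable limits, including the degenerate ones and the crossovers between them.

The elastic pendulum is a standard example of the order–chaos–order sequence, observed in it by Núñez-Yépez et al. [1] and by Cuerno et al. [2]. Van der Weele and de Kleine [3] examined the limiting regions of the $(\mu,R)$ plane and proposed the picture of a central chaotic cloud. Anurag et al. [4] studied the transition through resonance overlap, and Moraes and Günther [5] compared Poincaré sections of the system.

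The most complete quantitative survey is that of Tarigo, Stari, Leonel and Marti [6], who classified random orbits as oscillatory, rotational, or chaotic. They found that the chaotic fraction is largest near the line $R=0.34\mu-0.38$. Along this line it peaks near $\mu=4$ and then appears to level off. They also found a gradual onset of rotation. These data leave open whether the cloud is bounded or extends indefinitely along its ridge.

In the present work we settle this question analytically. Theorem 1 gives the limits of all three fractions at every boundary point of the parameter plane, except on one half-line. The corners are included, which makes the limits uniform and shows that the cloud is bounded. Theorem 2 gives the asymptotic behavior along the ridge, and shows that the plateau seen in [6] cannot persist.

Section 2 describes the model, defines the fractions, and collects the perturbative tools. Section 3 states and proves the theorems. Section 4 discusses their consequences and what remains open.

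## 2 The Elastic Pendulum

This section fixes the notation and prepares three lemmas used throughout.

### 2.1 Dimensionless Hamiltonian and control parameters

We take the mass, the natural length of the spring, and the spring frequency as units. Gravity then has strength $g=1/(\mu-1)$, and the equilibrium length is $\ell=1+g$. Let $(q_1,q_2)$ be the position relative to the pivot. Let $(r,\theta)$ be polar coordinates, with $\theta$ measured from the downward vertical, and let $L$ be the angular momentum. With energy measured from the equilibrium,

$$
H=\frac12\Big(p_r^2+\frac{L^2}{r^2}\Big)+V,\qquad V=\frac12(r-\ell)^2+gr(1-\cos\theta). \tag{1}
$$

The parameters $\mu>1$ and $R>-1$ of [3,6] correspond to the energy level

$$
H=e=(R+1)\,g\,(1+g/2). \tag{2}
$$

The Hamiltonian is analytic except at the pivot.

Several limits of this model have been studied separately. The resonance at $\mu=4$ goes back to Vitt and Gorelik [7], and normal forms at the equilibrium are treated by Tuwankotta and Verhulst [8]. The relevance of KAM theory is discussed in [2] and, for a stiff spring, by Lynch [9]. Here we need nondegeneracy on almost all of each energy surface, uniformly in the parameters.

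### 2.2 Trajectory classification and sampling

The Liouville measure on $\{H=e\}$ is uniform in position and in the direction of the momentum. Its total mass is $2\pi\mathcal A(e)$, where $\mathcal A(e)$ is the area of $\{V\le e\}$.

By a *KAM torus* we mean an analytic invariant two-torus that avoids the pivot and whose flow is analytically conjugate to a Diophantine linear flow. All Lyapunov exponents vanish on such a torus. As in [6], it is *rotational* if $\theta$ completes a full turn along its orbits, and *oscillatory* otherwise. Let $f_r$ and $f_o$ be the normalized Liouville measures of the unions of these tori, and put

$$
f_c=1-f_o-f_r .
$$

We call $f_c$ the chaotic fraction. It counts every orbit that is not on a KAM torus, so it bounds from above the fraction of orbits with a positive Lyapunov exponent.

The sampling in [6] is uniform in $(q_1,q_2,p_2)$ with $p_1>0$. This is the Liouville measure weighted by $\max(p_1,0)$. Its normalized density is bounded by an absolute constant, as we now check.

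The map $(r,\theta)\mapsto((r+\ell)/2,\theta/13)$, $|\theta|\le\pi$, shrinks areas by a factor of at most $52$. It sends points of $\{V\le e\}$ to points where both terms of $V$ are at most $e/4$. For the second term, use $\theta^2\le5(1-\cos\theta)$ when $r\ge\ell/2$, and $g\ell\le\ell^2\le8e$ when $r<\ell/2$. Hence $\mathcal A(e/2)\ge\mathcal A(e)/52$. The mean of $\max(p_1,0)$ is thus at least $\sqrt e/(52\pi)$, while $p_1\le\sqrt{2e}$.

All statements below that a fraction tends to $0$ or $1$, and all $O$ and $o$ bounds, therefore also hold for the sampling of [6]. The other explicit limits and constants refer to the Liouville measure.

### 2.3 Perturbative tools

We use isoenergetic reduction [10]. Solving $H=e$ for an action $J$ and taking its conjugate angle as time gives a periodic Hamiltonian $K=-J$ with one degree of freedom. The Liouville measure becomes canonical volume divided by $|\partial_JH|$. Diophantine tori of $K$ give KAM tori of $H$, because an analytic time change of a Diophantine linear flow is conjugate to a linear flow.

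Error terms in Hamiltonians are uniform on a fixed complex neighborhood of any given compact subset of the chart. Additive constants are dropped. We say that tori *fill* an open set if, in each compact subset, the measure they leave uncovered tends to zero.

The first lemma is Moser's small twist theorem [11], with a measure estimate.

**Lemma 1.** *Let $\mathcal I$ be a compact interval in the interior of another, $\mathcal I'$, and let*

$$
K=\nu_0I+\varepsilon\,[F(I)+P(I,\varphi,t)],\qquad 0<\varepsilon\le1 .
$$

*Assume that $F$ and $P$ are real analytic on a fixed complex neighborhood of $\mathcal I'\times\mathbb T^2$, where $|F|\le B$ and $|P|\le\sigma$, and that $|F''|\ge1/B$ on $\mathcal I'$. Put $\nu=\nu_0+\varepsilon F'$. There are positive constants $C_0,C,\sigma_0$, depending only on $B$ and the domains, with the following properties.*

*Remove from $\mathcal I'$ all resonant intervals $|\nu(I)-p/q|<C_0\varepsilon\sqrt\sigma/q^3$, and call the components of the removed set gaps. If $\sigma\le\sigma_0$, then:*

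*(a) For each $N\ge0$, the resonant intervals with $q>N$ have total length at most $C\sqrt\sigma/(N+1)$.*

*(b) Each remaining point $\xi$ gives a KAM torus with rotation number $\nu(\xi)$, within $C\sqrt\sigma$ of $I=\xi$.*

*(c) The rest of $\mathcal I\times\mathbb T^2$ is covered by one set for each gap. That set lies within $C\sqrt\sigma$ of the gap and has measure at most $C$ times the length of the gap.*

*In particular, for every $\sigma$, the uncovered measure is at most $C\sqrt\sigma$.*

*Proof.* For each $q$, at most $O(q)$ resonant intervals meet $\mathcal I'$, and each has length $O(\sqrt\sigma/q^3)$. This gives (a).

We use Theorem A of Pöschel [12], with two angles and Diophantine exponent $2$. It concerns a Hamiltonian $\varpi\cdot y+Q$, analytic for $|y|<\varrho$, for angles in a strip of fixed width $s$, and for $\varpi$ in a complex neighborhood of the frequency set of radius at least $\alpha s^3$. If $\eta=\sup|Q|/(\alpha\varrho)$ is small enough, each Diophantine frequency with constant $\alpha$, at distance at least $\alpha$ from the boundary of the frequency domain, is realized on an analytic torus at a shifted parameter. The parameter shift is $O(\alpha\eta)$. The displacements of the actions and the angles are $O(\varrho\eta)$ and $O(\eta)$ on a smaller strip. The Lipschitz constants of these three quantities with respect to the frequency obey the same bounds divided by $\alpha$.

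Add an action conjugate to $t$ and expand $K$ about $I=\nu^{-1}(\varpi_1)$. This is possible on a complex frequency neighborhood of radius comparable to $\varepsilon$. Take $\varrho=\sqrt\sigma$ and $\alpha=C_0\varepsilon\sqrt\sigma$. Then $Q=O(\varepsilon\sigma)$ and $\eta=O(1/C_0)$, so the theorem applies to the frequencies $(\nu(\xi),1)$ when $C_0$ is large and $\sigma$ is small. The second frequency is not shifted, since $Q$ does not depend on the added action. This gives (b).

On these tori the action is $O(1)$-Lipschitz in $\xi$ and has angular derivatives $O(\sqrt\sigma)$. The angle map is $C^1$-close to the identity and $O(\sigma^{-1/2})$-Lipschitz in $\xi$. The tori are therefore graphs $I=U_\xi(\varphi,t)$ with $|U_\xi-U_{\xi'}|\le C|\xi-\xi'|$. Interpolating linearly across the gaps gives (c). For $\sigma>\sigma_0$ the last assertion holds after enlarging $C$. ∎

A *period annulus* of a Hamiltonian with one degree of freedom is a connected open set foliated by nonconstant closed orbits. It is *isochronous* if their period is constant.

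**Lemma 2.** *Let $K=\varepsilon[G(w,t)+o(1)]$ with $\varepsilon\to0$ and $G$ real analytic, and let $\bar G$ be the mean of $G$ over $t$. If a period annulus of $\bar G$ is not isochronous, its product with the time circle is filled by KAM tori lying within $o(1)$ of orbits of $\bar G$.*

*Proof.* The transformation generated by $\varepsilon\int_0^t(G-\bar G)\,dt$ turns $K$ into $\varepsilon[\bar G+o(1)]$. In action-angle variables $\bar G=F(I)$, and the analytic function $F''$ has isolated zeros. Apply Lemma 1 away from these zeros. ∎

The next observation lets us verify the hypothesis of Lemma 2 without computing period functions.

**Lemma 3.** *Let $\bar G$ be analytic on a connected symplectic surface, with a complete flow. If one period annulus is isochronous with period $T$, then every nonconstant orbit is closed with minimal period $T$. In particular, $\frac12bv^2+U(\varphi)$, with $b\ne0$ and $U$ periodic and analytic, has no isochronous annulus on the cylinder.*

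*Proof.* The time-$T$ map is analytic and equals the identity on an open set, hence everywhere. Any nonconstant orbit then lies in a period annulus whose periods divide $T$. By continuity they equal a constant $T'$. Exchanging the two annuli shows that $T$ divides $T'$, so $T'=T$. In the last example, the periods of rotations tend to zero as $|v|\to\infty$. ∎

## 3 Results

Let $\mathbf E(\kappa)=\int_0^{\pi/2}(1-\kappa^2\sin^2t)^{1/2}dt$, and define

$$
\Phi(R)=\begin{cases}1,&-1\le R\le1,\\[3pt] \kappa/\mathbf E(\kappa),\quad \kappa=\sqrt{2/(R+1)},&1<R\le\infty .\end{cases}
$$

In particular $\Phi(\infty)=0$.

**Theorem 1.** *Let $(\mu,R)$ tend, in any manner, to a boundary point $(\mu_*,R_*)$ of $[1,\infty]\times[-1,\infty]$ that is not on the half-line $\{\mu_*=1,\ 0<R_*<\infty\}$. Then*

$$
f_c\to0,\qquad f_o\to\Phi(R_*),\qquad f_r\to1-\Phi(R_*).
$$

**Corollary (the cloud is bounded).** *For every $\eta>0$ there is an $M$ such that $f_c(\mu,R)<\eta$ whenever $\mu>M$, or $R>M$, or $R<-1+1/M$.*

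Indeed, a sequence of counterexamples with $M\to\infty$ would accumulate at a boundary point covered by Theorem 1.

**Theorem 2.** *Let $\mu\to\infty$ with $R/\mu\to a\in(0,1/2)$. Then*

$$
f_c=o(\mu^{-1/2}),\qquad f_o\sim1-f_r\sim\frac{4(1-2a)^{3/4}}{\pi\sqrt{2a}}\;\mu^{-1/2}.
$$

For the slope $a=0.34$ of [6], the constant is about $0.66$.

We first study the spring without gravity (Section 3.1). We then prove Theorem 1 (Sections 3.2 and 3.3) and Theorem 2 (Section 3.4).

### 3.1 The twist of the weightless spring

Write $H=H_0-gr\cos\theta+g+g^2/2$, where $H_0$ is (1) with $g=0$. On the level $H_0=h>0$, put $\beta=1-2h$ and $\Lambda=L^2$. Then

$$
r^2p_r^2=Q(r):=-r^4+2r^3-\beta r^2-\Lambda .
$$

The circular orbits have radius $r_c>1$, with

$$
\beta=r_c(3-2r_c),\qquad \Lambda_c=L_c^2=r_c^3(r_c-1). \tag{3}
$$

Let $J(h,L)$ be the radial action. The angle swept in one radial period is

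$$
\Theta=-2\pi\,\partial_LJ=L\oint\frac{dr}{r\sqrt Q},
$$

where the complex contour closely surrounds the interval of radial motion.

Nondegeneracy results for general central forces are related to Bertrand's theorem; see [13]. We need the following more precise statement at fixed energy.

**Lemma 4.** *For $0<h<1/2$, the derivative $\Theta_L$ has a positive lower bound on $|L|<L_c$, locally uniformly in $h$. For every $h>0$, $\Theta$ is not constant on $(0,L_c)$.*

*Proof.* Put $M_j=\oint r^jQ^{-3/2}dr$. From $\oint d(r^jQ^{-1/2})=0$ we get

$$
(2-j)M_{j+3}+(2j-3)M_{j+2}+(1-j)\beta M_{j+1}-j\Lambda M_{j-1}=0. \tag{4}
$$

Differentiation gives $\Theta_L=-M_3+2M_2-\beta M_1$. With $D=2\Theta_L$, the cases $j=0,1,2$ of (4) yield

$$
M_2=D+\beta M_1,\quad M_3=\tfrac32D+\beta M_1,\quad M_4=\beta M_3+2\Lambda M_1,\quad \Lambda M_0=M_4-M_3 .
$$

Define $Y=\oint Q^{-1/2}dr>0$ and $X=\oint(r^2-r)Q^{-1/2}dr$. Write $Q^{-1/2}=Q\cdot Q^{-3/2}$ and use the relations above, together with (4) for $j=3$. This gives

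$$
Y=(\tfrac92-4\beta)D+mM_1,\qquad X=-\tfrac12mD+nM_1,
$$

where

$$
m=3\beta(1-\beta)-4\Lambda,\qquad n=(4\beta-3)\Lambda-\beta^2(1-\beta).
$$

Eliminating $M_1$ and setting $w=X/Y$, we obtain

$$
-\Delta\,D=(mw-n)\,Y,\qquad \Delta=8\Lambda^2-\big(4\beta^2-18\beta+\tfrac{27}2\big)\Lambda-\tfrac12\beta^3(1-\beta). \tag{5}
$$

Suppose that $0\le\beta<1$, so that $1<r_c\le3/2$. By (3), $\Lambda_c$ is a root of $\Delta$. Thus $\Delta=8(\Lambda-\Lambda_c)(\Lambda-\Lambda_-)$, where $\Lambda_-\le0$, strictly if $\beta>0$.

We claim that

$$
0\le w<w_c:=r_c(r_c-1).
$$

The identity $\oint d(\sqrt Q/r)=0$ gives $X=\oint\Lambda r^{-2}Q^{-1/2}dr\ge0$. Inside the interval of motion, $\Lambda/r^2<-r^2+2r-\beta$. So for any $\tau>0$,

$$
w<\max_r\big[(1-\tau)(r^2-r)+\tau(-r^2+2r-\beta)\big].
$$

For $\tau=(2r_c-1)/(4r_c-3)>1/2$, the bracket is concave, with maximum $w_c$ at $r_c$. This proves the claim.

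If $m>0$, then $0\le\Lambda<\frac34\beta(1-\beta)$. The affine function $n$ of $\Lambda$ is negative at both ends of this interval, so $mw-n>0$. If $m\le0$, we use the identity

$$
mw-n=m(w-w_c)+(2r_c-1)(3-2r_c)(\Lambda_c-\Lambda),
$$

which follows from (3). Both terms are nonnegative, and their sum is positive unless $\beta=\Lambda=0$. Hence $D>0$ by (5).

Near the circular orbits $m$ is negative, since $m(\Lambda_c)=-w_c(4r_c-3)^2$. There

$$
D\ge\frac{(2r_c-1)(3-2r_c)\,Y}{8(\Lambda-\Lambda_-)},
$$

which has a positive limit when $\beta>0$. This proves the first assertion, and the second for $h\le1/2$.

For $h>1/2$, the orbits converge as $L\to0^+$ to a straight orbit that crosses the pivot with nonzero speed, because the force is bounded. Hence $\Theta\to\pi$. At the circular orbit, $\Theta=2\pi\sqrt{(r_c-1)/(4r_c-3)}<\pi$. ∎

### 3.2 The low-energy edge

It suffices to prove Theorem 1 along a subsequence of any given sequence. We may thus assume that $e$ and all the ratios used below converge, possibly to infinity.

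In each case we rescale the variables so that the allowed regions $\{V\le e\}$ stay bounded and their indicator functions converge almost everywhere. The rescaled total mass $2\pi\mathcal A(e)$ then converges to the mass of the limiting energy surface. To prove $f_c\to0$, it is therefore enough to show that tori fill an open subset of full measure of that surface.

In this subsection $R_*=-1$. For $R<0$ the mass stays below the pivot, so every torus is oscillatory. Put $\omega=\mu^{-1/2}$, $\lambda=1-\omega^2$, and $d=1-4\omega^2$.

**Case 1: $\mu_*<\infty$ and $\mu_*\ne4$, including $\mu_*=1$.** With $(q_1,q_2)=\ell\,(x,z-1)$,

$$
V/\ell^2=\tfrac12(x^2+z^2)-\lambda\Big[\sqrt{x^2+(1-z)^2}-(1-z)\Big].
$$

Rescale coordinates and momenta by $\rho=\sqrt e/\ell\to0$, and set $x=\sqrt{2I/\omega}\cos\varphi$, $z=\sqrt{2J}\cos\psi$. Then

$$
H/e=\omega I+J+\lambda\Big[-\tfrac12\rho\,x^2z+\rho^2\big(\tfrac18x^4-\tfrac12x^2z^2\big)+O(\rho^3)\Big]. \tag{6}
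$$

The cubic term is

$$
-\rho\,\frac{\lambda I\sqrt{2J}}{4\omega}\,\big[2\cos\psi+\cos(2\varphi+\psi)+\cos(2\varphi-\psi)\big].
$$

Its divisors stay away from zero, so a generating function of size $O(\lambda\rho)$ removes it. Removing a term $Z(I,J)\cos(k_1\varphi+k_2\psi)$ contributes $-(k_1\partial_I+k_2\partial_J)Z^2/[4(k_1\omega+k_2)]$ to the mean at second order. The mean of the quartic terms is therefore $\rho^2$ times

$$
\frac{3\lambda I^2}{16\omega^2}-\frac{\lambda IJ}{2\omega}-\frac{\lambda^2}{32\omega^2}\Big[4I^2+\frac{4IJ+I^2}{2\omega+1}+\frac{4IJ-I^2}{2\omega-1}\Big]
=\frac\lambda d\Big[-\frac{1+8\omega^2}{16}I^2+\frac{3\omega}2IJ\Big].
$$

The other quartic terms are $O(\lambda\rho^2)$ and have harmonics $2\varphi$, $4\varphi$, $2\psi$, $2\varphi\pm2\psi$. The only divisor that can be small is $2-2\omega\ge\lambda$. A generating function of size $O(\rho^2)$ removes these terms, with an error $O(\lambda\rho^4)$. Reduction with $\psi$ as time gives, on $0<\omega I<1$,

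$$
K=\omega I+\frac{\lambda\rho^2}{d}\Big[\frac{3\omega}2I-\frac{1+32\omega^2}{16}I^2+o(1)\Big]. \tag{7}
$$

The coefficient of $I^2$ never vanishes, so Lemma 1 applies with $\varepsilon=\lambda\rho^2/|d|$.

**Case 2: $\mu_*=4$ and $|d|/\rho\to\infty$.** First remove the two nonresonant cubic harmonics, at a cost $O(\rho^2)$. Then remove the harmonic $2\varphi-\psi$ with a generating function of size $O(\rho/|d|)$. Its second-order contribution depends only on the actions, and is the term with denominator $2\omega-1$ above. All remaining terms are

$$
O(\rho^2+\rho^3/d^2)=o(\rho^2/|d|).
$$

Thus (7) still holds, and Lemma 1 applies.

**Case 3: $\mu_*=4$ and $(\omega-\frac12)/\rho\to\delta\in\mathbb R$.** Write

$$
z=u\cos2\varphi+v\sin2\varphi,\qquad p_z=-u\sin2\varphi+v\cos2\varphi .
$$

Then $(u,v)$ is a canonical pair, and $I+2J$ is conjugate to $\varphi$. Reducing (6) with $\varphi$ as time gives $K=2\rho[G+o(1)]$ on the disc $u^2+v^2<2$, with

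$$
\bar G=(2-u^2-v^2)\big(\delta-\tfrac38u\big).
$$

By symmetry assume $\delta\ge0$. The closed disc is invariant, and almost every point lies in a period annulus.

The maximum of $\bar G$ is at a point $(u_0,0)$ with $u_0<0$. The linear frequency there is

$$
2\big[(\delta-\tfrac38u_0)(\delta-\tfrac98u_0)\big]^{1/2}>2\delta .
$$

On the boundary circle the angular speed is $2|\delta-\frac38u|$. So the circle either contains a nonperiodic orbit, or is a periodic orbit of frequency $2(\delta^2-\frac9{32})^{1/2}<2\delta$. By Lemma 3 and continuity up to the boundary, either alternative excludes an isochronous annulus. Lemma 2 applies.

**Case 4: $\mu_*=\infty$.** Here we use polar coordinates. Put $\rho^2=e/(g\ell)\to0$ and

$$
r=\ell+\sqrt e\,\xi,\qquad p_r=\sqrt e\,p_\xi,\qquad \theta=\rho u,\qquad L=\ell\sqrt e\,v .
$$

Let $(J,\psi)$ and $(I,\varphi)$ be the harmonic action-angle variables of $(\xi,p_\xi)$ and $(u,v)$. The symplectic form divided by $e$ is $dJ\wedge d\psi+\omega^{-1}dI\wedge d\varphi$, and

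$$
H/e=J+\frac{v^2}{2(1+\omega\rho\xi)^2}+(1+\omega\rho\xi)\frac{1-\cos\rho u}{\rho^2}.
$$

On $0<I<1$, the reduced Hamiltonian $K=-\omega J$ is

$$
K=\omega I+\omega^2\rho\sqrt{2(1-I)}\,\big(\tfrac12u^2-v^2\big)\cos\psi-\tfrac1{24}\omega\rho^2u^4+o(\omega\rho^2).
$$

The second term has divisors $1$ and $1\pm2\omega$. Removing it costs $O(\omega^4\rho^2+\omega^3\rho^3)$. A generating function of size $O(\rho^2)$ averages the third term over $\varphi$, at a cost $O(\omega\rho^4)$. Hence

$$
K=\omega I+\omega\rho^2\big[-I^2/16+o(1)\big],
$$

whatever the relative sizes of $\omega$ and $\rho$. Lemma 1 applies.

### 3.3 The stiff, high-energy, and soft edges

Now let $R_*>-1$. We distinguish cases by the limit $e_*$ of $e$. If $e_*<\infty$, then (2) and the assumption that $(\mu_*,R_*)$ is a boundary point force $g\to0$.

**Case 5: $e_*=0$.** Use the radial variables of Case 4, and put $L=\sqrt e\,v$. The symplectic form divided by $e$ is $dJ\wedge d\psi+e^{-1/2}dv\wedge d\theta$. Also $g/e\to\gamma=1/(R_*+1)$. Reduction gives

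$$
K=\sqrt e\,[G+o(1)],\qquad G=\tfrac12v^2+\gamma(1-\cos\theta),
$$

on $\{G<1\}$, with limiting measure $dv\,d\theta\,d\psi$. By Lemmas 2 and 3, tori fill this region. They are oscillatory inside the separatrix $G=2\gamma$ and rotational outside it.

If $R_*\le1$, the whole region is inside the separatrix. Otherwise the separatrix encloses area $16\sqrt\gamma$, and $\{G<1\}$ has area $8\sqrt2\,\mathbf E(\kappa)$ with $\kappa^2=2\gamma$. The ratio is $\Phi(R_*)$.

**Case 6: $0<e_*<\infty$.** Here $R_*=\infty$. Let $(J,\psi)$ and $(L,\vartheta)$ be action-angle variables of $H_0$, chosen so that $\theta-\vartheta$ is periodic in $\psi$ with zero mean. With $h=e-g-g^2/2$, reduction gives

$$
K=K_0(L)+gP(L,\vartheta,\psi),\qquad K_0=-J(h,L),\qquad K_0'=\Theta/2\pi, \tag{8}
$$

where $P$ converges as $g\to0$. By Lemma 4, the zeros of the limit of $K_0''$ in $0<|L|<L_c$ are isolated. Lemma 1 applies away from them. The tori have nonzero rotation number, so they are rotational.

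**Case 7: $e_*=\infty$.** Put $\varepsilon=(2e)^{-1/2}$ and $(x,z)=\varepsilon(q_1,q_2+g)$, and rescale the momenta by $\varepsilon$. The pivot is now at $(0,c)$ with $c=\varepsilon g$, and

$$
\frac H{2e}=\frac12(p_x^2+p_z^2+x^2+z^2)-\varepsilon\Big[\sqrt{x^2+(c-z)^2}-c\Big]+\frac{\varepsilon^2}2,\qquad c^2=\frac{g}{(R+1)(2+g)} .
$$

If $R_*=\infty$, then $c\to c_*=0$. Otherwise $\mu_*=1$, so by hypothesis $R_*\le0$, and $c\to c_*=(R_*+1)^{-1/2}\ge1$.

Let $\psi$ be the phase of the $x$ oscillator, and write $z=u\cos\psi+v\sin\psi$, $p_z=-u\sin\psi+v\cos\psi$. The total oscillator energy is conjugate to $\psi$. Reduction gives $K=-\varepsilon[G+o(1)]$ on the open unit disc, where

$$
G=\sqrt{(1-u^2-v^2)\cos^2\psi+(c_*-u\cos\psi-v\sin\psi)^2}. \tag{9}
$$

Each point of the disc represents an elliptical orbit of the isotropic oscillator, and $\bar G$ is its mean distance from the pivot. We write $\langle\cdot\rangle$ for the mean over $\psi$.

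*Suppose $c_*=0$.* Then $G$ is analytic where the scaled angular momentum $\tilde L=v\sqrt{1-u^2-v^2}$ is nonzero, which is a set of full measure. With $\zeta^2=1-4\tilde L^2$,

$$
\bar G=\Big\langle\sqrt{\tfrac12(1+\zeta\cos2\psi)}\Big\rangle=\frac1{\sqrt2}\Big(1-\frac{\zeta^2}{16}-\frac{15\zeta^4}{1024}-\cdots\Big).
$$

The flow of $\tilde L$ rotates the ellipses and has constant period. An isochronous annulus would thus make $\bar G$ an affine function of

$$
|\tilde L|=\tfrac12\big(1-\tfrac12\zeta^2-\tfrac18\zeta^4-\cdots\big).
$$

This is impossible, since the ratios of the $\zeta^4$ and $\zeta^2$ coefficients are $15/64$ and $1/4$. Lemma 2 applies. On the resulting tori $L$ has a fixed sign, so they are rotational.

*Suppose $c_*\ge1$.* Then $G$ is analytic on the whole open disc. Since $G\ge c_*-z$, with equality only where $x=0$, we have $\bar G>c_*$ in the disc and $\bar G=c_*$ on its boundary. The level sets in the disc are compact, the flow is complete, and almost every point lies in a period annulus.

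Put $s=(c_*^2+\cos^2\psi)^{1/2}$ and $B=\langle\cos^2\psi/s\rangle$. Expanding (9) at the origin gives $\bar G=\langle s\rangle-\frac12(\Omega_1u^2+\Omega_2v^2)+\cdots$, where

$$
\Omega_1=\Big\langle\frac{\cos^2\psi}{s}\Big(1-\frac{\cos^2\psi}{s^2}\Big)\Big\rangle,\qquad
\Omega_2=\Big\langle\frac{\cos^2\psi}{s}\Big(1-\frac{\sin^2\psi}{s^2}\Big)\Big\rangle .
$$

Both numbers lie in $(0,B)$. If some annulus were isochronous, Lemma 3 would give every nonconstant orbit the period $T=2\pi/\sqrt{\Omega_1\Omega_2}>2\pi/B$. On the other hand,

$$
\bar G(0)-c_*=\Big\langle\frac{\cos^2\psi}{s+c_*}\Big\rangle>\frac B2 .
$$

By the coarea formula, the unit disc would have area at least $T\,(\bar G(0)-c_*)>\pi$, a contradiction. Lemma 2 therefore applies. The resulting tori stay below the pivot, so they are oscillatory.

This completes the proof of Theorem 1. ∎

### 3.4 The fractions along the ridge

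We now prove Theorem 2. Here $g\sim1/\mu$ and $h\to a<1/2$, so the pivot is inaccessible. Formula (8) holds on compact subsets of $|L|<L_c$, including $L=0$. The total Liouville mass tends to $2\pi\cdot4\pi\sqrt{2a}$.

That resonant zones are largely filled by secondary tori is a known principle; see [10] and, for generic perturbations, Biasco and Chierchia [14]. Our perturbation is a specific one and we need the entire energy surface, so we argue directly.

**Step 1: the circular orbits.** Near either circular orbit, take $\theta$ as time. For $L>0$ the reduced Hamiltonian is

$$
-L=-r\sqrt{2h-p_r^2-(r-1)^2+2gr\cos\theta}=W_0(r,p_r)+gW_1(r,p_r,\theta).
$$

The function $W_0$ has a nondegenerate minimum at $(r_c,0)$. As a function $W(J)$ of the radial action it is analytic at $J=0$, and

$$
W'=2\pi/\Theta,\qquad W''=4\pi^2\Theta_L/\Theta^3 .
$$

By Lemma 4, $W''$ is bounded away from zero. After subtracting a function of $\theta$ alone, we may assume that $W_1$ vanishes at $(r_c,0)$.

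On a shell $s/2\le J\le s$, rescale $(r-r_c,p_r)$ by $\sqrt s$ and the Hamiltonian by $s$. The rescaled $W_0$ tends to a nondegenerate quadratic form as $s\to0$, so its action-angle variables are analytic uniformly in small $s$. Lemma 1 applies with $\varepsilon=s$ and $\sigma=O(gs^{-3/2})$. The uncovered measure in the shell is

$$
O(s\sqrt\sigma)=O(\sqrt g\,s^{1/4}).
$$

Summing over dyadic shells, the uncovered measure in $\{J\le s_0\}$ is at most $C\sqrt g\,s_0^{1/4}$, with $C$ independent of small $s_0$.

**Step 2: resonances of high order.** Fix $s_0$ and an integer $N$. On the rest of the energy surface, apply Lemma 1 to (8), with $\varepsilon=1$ and $\sigma=O(g)$. The twist hypothesis holds by Lemma 4.

Gaps that meet no resonant interval with $q\le N$ account for measure at most $C(s_0)\sqrt g/N$. Every gap has length $O(\sqrt g)$. The sets associated with the other gaps therefore lie within $O(\sqrt g)$ of the finitely many points $L_{p/q}$ defined by $K_0'=p/q$, $q\le N$.

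**Step 3: resonances of low order.** Near such a point set

$$
L=L_{p/q}+\sqrt g\,y,\qquad \vartheta=\varphi+pt,\qquad \psi=qt .
$$

On this finite cover, for bounded $y$, the Hamiltonian is

$$
q\sqrt g\,\Big[\tfrac12K_0''y^2+P(L_{p/q},\varphi+pt,qt)+o(1)\Big], \tag{10}
$$

with coefficients evaluated in the limit. The mean of the bracket has the form $\frac12K_0''y^2+U(\varphi)$. By Lemmas 2 and 3, tori fill every bounded range of $y$. Deck transformations commute with the flow, so these tori project to KAM tori. Each zone thus contributes uncovered measure $o(\sqrt g)$.

The three steps give

$$
\limsup f_c/\sqrt g\le Cs_0^{1/4}+C(s_0)/N .
$$

Letting $N\to\infty$ and then $s_0\to0$ proves that $f_c=o(\sqrt g)$.

**Step 4: the oscillatory tori.** On every torus constructed above, $\theta$ has a nonzero mean rate of change, except for the tori inside the separatrix of the resonance $p/q=0$. Those are oscillatory.

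At $L=0$, in the limit, we have $\vartheta=\theta$, $r=1+\sqrt{2a}\cos\psi$, and $\partial_JH_0=1$. Hence $P=-r\cos\theta$ and

$$
K_0''=\langle r^{-2}\rangle=(1-2a)^{-3/2}.
$$

The mean of the bracket in (10) is then

$$
\tfrac12(1-2a)^{-3/2}y^2-\cos\varphi ,
$$

whose separatrix encloses area $16(1-2a)^{3/4}$. Consequently

$$
f_o\sim\frac{2\pi\cdot16(1-2a)^{3/4}\sqrt g}{8\pi^2\sqrt{2a}}\sim\frac{4(1-2a)^{3/4}}{\pi\sqrt{2a}}\,\mu^{-1/2}.
$$

Since $1-f_r=f_o+f_c$, Theorem 2 follows. ∎

## 4 Conclusions

We have proved that, at any positive threshold, the chaotic cloud of the elastic pendulum is a bounded set separated from $R=-1$. Both ordered ends of the order–chaos–order sequence hold uniformly in $\mu$. Oscillations occupy almost all of the energy surface as $R\to-1$, even at the autoparametric resonance, and rotations do so as $R\to\infty$, however soft the spring. For a sufficiently stiff spring, no energy has an appreciable chaotic fraction.

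Two observations of [6] take a precise form. The gradual onset of rotation is described, for a stiff spring, by $f_r\to1-\Phi(R)$. Along the fitted ridge, the chaotic fraction cannot keep a positive plateau, and eventually $f_c\ll f_o\ll f_r$. This does not conflict with measurements in a finite window, but it rules out their extrapolation.

Our estimates of $f_c$ are upper bounds, and the constant $M$ in the Corollary is not explicit. We have not shown that chaotic orbits have positive measure inside the cloud, or that a regular component exists at every point of it. The limit $\mu\to1$ at fixed $R>0$ also remains open. In that limit $0<c_*<1$, some ellipses pass through the pivot, and the averaged Hamiltonian can carry other ellipses onto them, where the analyticity used here fails.
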